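\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bw}[2]{\genfrac{(}{)}{0pt}{1}{#1}{#2}}
\newcommand{\setA}{\mathbb{A}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\B}{\mathbf{B}}
\newcommand{\qq}{\mathbf{q}}
\DeclareMathOperator{\wdt}{wd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

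\numberwithin{equation}{section}

\begin{document}

\title[Permanent versus determinant for Manin matrices]
{A right-quantum permanent-versus-determinant theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Many identities of linear algebra survive in the right-quantum algebra
once the factors of each term are suitably ordered.  Han's matrix-tree
theorem is a recent example, and Pak and Soskin have shown that the
determinant keeps a branching program of polynomial size.  We prove
that no ordering does the same for the permanent.  Every element of
the right-quantum algebra that is multilinear in the rows and in the
columns, and whose commutative image is the permanent, requires
branching programs of exponential size.  The same holds for the sum
over Hamiltonian cycles, and for the multiparameter $q$-analogues.  We
also determine the complexity of the best ordering of every immanant,
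up to a polynomial, and obtain an unconditional dichotomy.  The proof
combines a rank argument that is insensitive to the right-quantum
relations with a random restriction of the matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

MacMahon's Master Theorem ties the permanent to the determinant: the
permanent of a matrix~$\B$ is the multilinear part of
$1/\det(\mathbf{I}-\B)$.  Cartier and Foata \cite{CF} proved the
theorem for partially commuting entries.  Garoufalidis, L\^e and
Zeilberger \cite{GLZ} proved it in the \emph{right-quantum algebra},
whose generic matrix at $q=1$ is a Manin matrix \cite{CFR}.  This
algebra retains only half of the commutation relations between the
entries.  Nevertheless, the determinant calculus \cite{FH07}, the
bijective approach to the Master Theorem \cite{KP}, and the identities
of Sylvester and Jacobi \cite{Kon07,Kon08} all carry over.  Han
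\cite{Han} recently added the matrix-tree theorem to this list.  His
result shows how much can depend on the order of the factors.  The sum
over rooted forests is given by a determinantal formula when each
forest is written in the order of Foata and Fuchs \cite{FF}, but the
formula fails for every order of the vertices fixed in advance.

These results raise the question of which sums have a compact formula
at all.  Its standard form is Valiant's problem of the permanent versus
the determinant \cite{Val}, where a compact formula is a short product
of small matrices of linear forms, called a \emph{branching program}.
For commuting entries the determinant has a program of polynomial size
\cite{MV}.  Lower bounds for the permanent have progressed recently
\cite{OA1,OA2}, but to our knowledge no exponential bound is known.  In
the free algebra Nisan \cite{Nis} proved an exponential bound, which
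was extended to some algebras with polynomial identities by Chien and
Sinclair \cite{CS} and very recently to arbitrary noncommutative
circuits \cite{NC}.  These bounds hold for the determinant as well, so
they do not separate the two polynomials.  Exponential separations are
known when the computation is required to be symmetric \cite{LR,DW}.
The right-quantum algebra lies between the free and the commutative
case, and Pak and Soskin \cite{PS} have proved that its determinant has
a branching program of polynomial size.

\medskip
In this paper we prove that in the right-quantum algebra the permanent
is exponentially harder than the determinant, with no assumption of
symmetry or monotonicity.  A lower bound for one particular ordering
would say little, since even the determinant is hard when it is badly
ordered (Example~\ref{ex:row}).  Moreover, as Han's theorem shows, a
good order may vary from term to term.  Our main result
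(Theorem~\ref{thm:main}) therefore covers \emph{all} orderings: each
monomial of the permanent may be written in its own order, or even as a
linear combination of its $n!$ orders.  The method extends to other
sums over permutations.  In particular it gives the complexity of every
immanant up to a polynomial (Theorem~\ref{thm:imm}).  The resulting
dividing line is the one found by Curticapean \cite{Cur} for commuting
entries under a complexity assumption, and by Dawar, Pago and Seppelt
\cite{DPS} for symmetric circuits.

The key to the proof is a set of \emph{marked pairs} attached to each
multilinear element.  A marked pair consists of a set of columns and a
set of rows, and records a place where the element fails to behave like
a determinant.  The determinant has none.  A variant of Nisan's rank
argument shows that an element with a small program has few of them.
On the other hand, a marked pair of a restriction of the element to a
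submatrix always comes from a marked pair of the element itself.  Every
restriction of the permanent has marked pairs, and a given pair accounts
for only an exponentially small share of the restrictions.

Section~\ref{sec:main} states the results.  Section~\ref{sec:forms}
describes the linear forms on the right-quantum algebra.  Marked pairs
are counted in Section~\ref{sec:marked} and followed under restriction
in Section~\ref{sec:restr}.  The main theorem is proved in
Section~\ref{sec:proof}.  Section~\ref{sec:imm} treats cycle sums and
immanants, and Section~\ref{sec:cons} treats $q$-analogues, forest sums
and circuits.

\section{Definitions and main results}\label{sec:main}

\subsection{The right-quantum algebra}
We use the notation of \cite{Han}, over a field~$\K$.  Let
$\setA=\{1,\dots,n\}$ and let $\calA$ be the free associative
$\K$-algebra on the \emph{biletters} $\bw{x}{a}$, $x,a\in\setA$.  They
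are the entries of the generic matrix~$\B$.  A product of biletters is
a \emph{biword} $\bw{\sigma}{\tau}$, with top word~$\sigma$ and bottom
word~$\tau$.  We extend this notation bilinearly to linear combinations
of words of the same length.  The \emph{right-quantum algebra} is
$\calR=\calA/\calI$, where the ideal $\calI$ is generated by
\begin{equation}\label{eq:rel}
\bw{xy-yx}{aa}\qquad\text{and}\qquad\bw{xy-yx}{ab+ba}
\qquad(x\ne y,\ a\ne b).
\end{equation}
Congruence modulo~$\calI$ is written~$\equiv$.  The \emph{content} of a
biword is the pair formed by the multisets of its top and bottom
letters.  The ideal $\calI$ is graded by the content.  It is preserved
by linear substitutions of the top letters and of the bottom letters.
Since the generators \eqref{eq:rel} are sums of commutators of
biletters, it is also preserved when scalars are added to the
biletters.

\subsection{Lifts and branching programs}
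An element $F\in\calA$ is \emph{multilinear} if it is a linear
combination of biwords $\bw{\sigma}{\tau}$ in which $\sigma$ and $\tau$
are arrangements of~$\setA$.  Such a biword defines the permutation
$\sigma_i\mapsto\tau_i$.  We say that $F$ is a \emph{lift} of a function
$f:\Sn\to\K$ if, for every $\pi\in\Sn$, the coefficients in~$F$ of the
$n!$ biwords defining~$\pi$ add up to $f(\pi)$.  Equivalently, the
commutative image of~$F$ is
\[
\sum_{\pi\in\Sn}f(\pi)\prod_{x\in\setA}\bw{x}{\pi(x)}.
\]
The determinant corresponds to $f=\sgn$.  The permanent corresponds to
the constant function~$1$, which we denote by $\per_n$.

A \emph{branching program of width~$w$} is a product
$M_1M_2\cdots M_m$ of matrices with at most $w$ rows and columns, whose
entries are linear combinations of biletters, where $M_1$ has one row
and $M_m$ has one column.  For $F$ homogeneous of degree~$m$, let
$\wdt(F)$ be the least width of a program with $m$ factors that is
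congruent to~$F$.  The program itself need not be multilinear: its other
terms may cancel modulo~$\calI$.  For $f:\Sn\to\K$ put
\[
\wdt(f)=\min\{\wdt(F):\ F\text{ is a lift of }f\}.
\]
The column determinant
$\det(\B)=\sum_\sigma\sgn(\sigma)\bw{\sigma}{12\cdots n}$ is a lift
of~$\sgn$, and by \cite[Theorem~1.1]{PS},
\begin{equation}\label{eq:PS}
\wdt(\det\B)\le n^{O(1)}.
\end{equation}

\begin{example}\label{ex:row}
The morphism $\bw{x}{a}\mapsto y_a$ to a free algebra kills~$\calI$; it
is used in \cite{Han} to derive Cayley's formula.  It sends the row
determinant $\sum_\tau\sgn(\tau)\bw{12\cdots n}{\tau}$ to
$\sum_\tau\sgn(\tau)y_{\tau_1}\cdots y_{\tau_n}$.  By Nisan's rank bound
\cite{Nis}, this polynomial requires width
$\binom{n}{\lfloor n/2\rfloor}$.  So two lifts of the same function can
have exponentially different widths.
\end{example}

\subsection{The main results}

\begin{theorem}[right-quantum permanent versus determinant]\label{thm:main}
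If $\K$ has characteristic zero, every lift $F$ of the permanent
satisfies
\[
\wdt(F)\;\ge\;\frac{(6/5)^{n/2}}{(n+1)^3}.
\]
In every characteristic other than~$2$ we have
$\wdt(\per_n)\ge2^{\Omega(n)}$.
\end{theorem}

In characteristic~$2$ the determinant is a lift of the permanent, so
the exception is necessary.

The \emph{immanant} of a partition $\lambda$ of~$n$ corresponds to the
irreducible character~$\chi_\lambda$.  Let $b(\lambda)$ be the number of
cells of~$\lambda$ outside its first column, and put
\[
N(\lambda)=\sum_{s=0}^{b(\lambda)}\binom ns .
\]
Thus $N(\lambda)=1$ for the determinant and $N(\lambda)=2^n-1$ for the
permanent.

\begin{theorem}[immanant dichotomy]\label{thm:imm}
In characteristic zero, for every partition $\lambda$ of $n\ge2$,
\[
(n+1)^{-3}\,N(\lambda)^{1/6000}\;\le\;\wdt(\chi_\lambda)\;\le\;
n^{O(1)}\,N(\lambda)^{3},
\]
with an absolute implied constant.  Hence a sequence of immanants has
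lifts of polynomial width if and only if $b(\lambda)$ is bounded.
\end{theorem}

We have not tried to optimize the constants.

\subsection{The cube inequality}
A \emph{$d$-cube} is a coset $Q=\pi H$, where $H\subseteq\Sn$ is
generated by $d$ disjoint transpositions.  We write $f(Q)$ for the sum
of the values of~$f$ on~$Q$.  For $d\ge1$ the sign function sums to zero
on every $d$-cube.  The next theorem says that every function of small
width does so on almost every large cube.

\begin{theorem}[cube inequality]\label{thm:cube}
Let $\K$ be any field and $1\le d\le n/2048$.  Let $Q=\pi H$ be a
$d$-cube, where $\pi$ has at most $n/2$ fixed points.  For
$f:\Sn\to\K$, let $\delta$ be the proportion of the $\gamma\in\Sn$ such
that $f(\gamma Q\gamma^{-1})\ne0$.  Then
\[
\wdt(f)\;\ge\;\frac{\sqrt\delta}{(n+1)^3}\,\Bigl(\frac nd\Bigr)^{d/16}.
\]
\end{theorem}

\subsection{Consequences}
The sum over Hamiltonian cycles has exponential width over every field
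(Corollary~\ref{cor:cycles}).  So has every positive sum over a
sufficiently dense set of permutations (Corollary~\ref{cor:dense}).  The
three theorems hold in the multiparameter right-quantum algebras
(Corollary~\ref{cor:q}).  The permanent remains hard if row sums may be
placed on the right, as in Han's formula, although this operation can
shorten programs exponentially (Proposition~\ref{prop:rowsums}).  For
the two usual orderings of the permanent, the separation extends to
arbitrary circuits by a reduction to \cite{NC}
(Theorem~\ref{thm:circuits}).

\section{Linear forms on the right-quantum algebra}\label{sec:forms}

\subsection{Test forms}
Let $\langle\ ,\ \rangle$ be the bilinear pairing on~$\calA$ for which
the biwords are orthonormal.  A \emph{test form} is a homogeneous
element $\varphi$ with $\langle\varphi,\calI\rangle=0$.  We say that
$\varphi$ is \emph{symmetric at~$i$} if its coefficients are unchanged
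when the top letters in positions $i,i+1$ are exchanged.  It is
\emph{alternating at~$i$} if its coefficients change sign when the
bottom letters in these positions are exchanged, and vanish when these
letters are equal.

Let $v$ be a linear combination of letters.  An element \emph{ends
with~$v$} if it has the form $\sum_c p_c\bw{v}{c}$, and \emph{begins
with~$v$} if it has the form $\sum_c\bw{v}{c}r_c$.

\begin{lemma}\label{lem:test}
\textup{(a)} An element of degree~$m$ that is symmetric or alternating
at each $i\in\{1,\dots,m-1\}$ is a test form.

\textup{(b)} If $p,r$ are test forms, $p$ ends with~$v$ and $r$ begins
with~$v$, then $pr$ is a test form, symmetric at $\deg p$.

\textup{(c)} The following operators preserve test forms: the
projection on a given content; the operator that inserts a given
biletter in all possible positions and adds the results; for given
letters $x,y$, the derivation that sends $\bw{y}{c}$ to $\bw{x}{c}$ for
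every~$c$ and kills the other biletters.
\end{lemma}

\begin{proof}
The ideal is spanned by the products of a biword, a generator
\eqref{eq:rel} and a biword.  If the generator occupies positions
$i,i+1$, such a product is orthogonal to every element that is symmetric
or alternating at~$i$.  This proves~(a), and also the case $i=\deg p$
of~(b).  For other values of~$i$ the pairing with $pr$ is a product of
two pairings, one of which vanishes.

For (c) it suffices that the adjoint operators preserve~$\calI$.  This
is clear for the projection.  The adjoint of the insertion is the
derivation that sends the given biletter to~$1$ and the others to~$0$.
It kills the generators, which are sums of commutators of biletters.
The adjoint of the last operator is the same derivation with $x,y$
exchanged, and it preserves the span of the generators.
\end{proof}

\subsection{Flags}
Let $X,A\subseteq\setA$ have the same size~$m$.  An element is
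\emph{multilinear on $(X,A)$} if its top words are arrangements of~$X$
and its bottom words are arrangements of~$A$.  For an
arrangement~$\sigma$ put $\sigma[k]=\{\sigma_1,\dots,\sigma_k\}$.

\begin{definition}\label{def:flag}
A \emph{flag} $G$ on $(X,A)$ consists of a set
$D\subseteq\{1,\dots,m-1\}$, a chain of sets $C_k\subseteq A$ indexed by
$k\in D$, and a chain of sets $T_k\subseteq X$ indexed by
$k\in\{0,\dots,m\}\setminus D$, each set having the size given by its
index.  Its form is $\varphi_G=\bw{\alpha}{\beta}$, where
\[
\alpha=\sum_{\sigma:\ \sigma[k]=T_k\ (k\notin D)}\sigma,
\qquad
\beta=\sum_{\tau:\ \tau[k]=C_k\ (k\in D)}\sgn(\tau)\,\tau ,
\]
the sums being over arrangements of $X$ and~$A$.  For $k\in D$, let
$k^-<k<k^+$ be the nearest integers not in~$D$.
\end{definition}

The top $\alpha$ is the product, over the successive differences of the
chain $(T_k)$, of the sums of all their arrangements.  Up to sign,
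$\beta$ is the analogous product of signed sums.  Hence $\varphi_G$ is
symmetric at the positions in~$D$ and alternating at the others, so it
is a test form.

\begin{lemma}\label{lem:cut}
Let $G$ be a flag and $k\in D$.  Let $v$ be the sum of the letters of a
set~$X'$ with $T_{k^+}\setminus T_{k^-}\subseteq X'\subseteq X$.  There
are test forms $p,r$ such that $p$ ends with~$v$, $r$ begins with~$v$,
and $\varphi_G$ is the component of $pr$ that is multilinear on $(X,A)$.
The bottom words of $p$ and $r$ are arrangements of $C_k$ and
$A\setminus C_k$, and the top letters of~$p$ lie in $T_{k^-}\cup X'$.
\end{lemma}

\begin{proof}
In $\alpha$, replace the sum of the arrangements of
$T_{k^+}\setminus T_{k^-}$ by $v^{k^+-k^-}$.  The multilinear component
does not change, because the other letters of~$X$ occur in the other
factors.  The new top factors after position~$k$, and so does $\beta$
since $k\in D$.  This gives $p$ and~$r$, which are test forms by
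Lemma~\ref{lem:test}\,(a).
\end{proof}

\subsection{Expansion in flag forms}
Let $\Sym_i$ be the space of linear combinations of arrangements of~$X$
that are invariant under the exchange $s_i$ of positions $i,i+1$.  The
following lemma is a dual counterpart of the basis theorem of Foata and
Han \cite{FH08}, with control of the supports.  Bases of the kind used
in its proof go back to Solomon \cite{Sol}; see also \cite{HT}.

\begin{lemma}\label{lem:expand}
Let $\varphi=\sum_\tau\bw{\varphi_\tau}{\tau}$ be a test form,
multilinear on $(X,A)$.

\textup{(a)} If every $\varphi_\tau$ lies in $\sum_{i\in I}\Sym_i$, then
$\varphi$ is a linear combination of flag forms with
$D\cap I\ne\varnothing$.

\textup{(b)} Suppose that $\varphi$ is symmetric at~$k$, and that
$\tau[k]=C$ and $\sigma[k]\subseteq U$ for every biword
$\bw{\sigma}{\tau}$ occurring in~$\varphi$, where $U\subseteq X$.  Then
$\varphi$ is a linear combination of flag forms with $k\in D$, $C_k=C$
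and $T_{k^+}\subseteq U$.
\end{lemma}

\begin{proof}
Choose a total order on~$X$; in case~(b), choose one in which $U$ is an
initial segment.  Let $\Des\sigma=\{i:\sigma_i>\sigma_{i+1}\}$, and let
$e_\sigma$ be the sum of the arrangements obtained from~$\sigma$ by
permuting the letters inside each maximal decreasing run.  The
lexicographically largest term of $e_\sigma$ is~$\sigma$, so the
$e_\sigma$ form a basis.  The $m!/2$ elements $e_\sigma$ with
$i\in\Des\sigma$ lie in $\Sym_i$, which has dimension $m!/2$.  They
therefore form a basis of $\Sym_i$.

Write $\varphi_\tau=\sum_\sigma\beta_\sigma(\tau)e_\sigma$ and
$\beta_\sigma=\sum_\tau\beta_\sigma(\tau)\tau$, so that
$\varphi=\sum_\sigma\bw{e_\sigma}{\beta_\sigma}$.  Orthogonality to
\eqref{eq:rel} gives $\varphi_\tau+\varphi_{\tau s_i}\in\Sym_i$, that
is,
\[
\beta_\sigma(\tau s_i)=-\beta_\sigma(\tau)\qquad(i\notin\Des\sigma).
\]
So $\beta_\sigma$ is a combination of signed sums over orbits of the
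group generated by the $s_i$ with $i\notin\Des\sigma$.  Such an orbit is
specified by the sets $\tau[i]$, $i\in\Des\sigma$.  Hence
$\bw{e_\sigma}{\beta_\sigma}$ is a combination of flag forms with
$D=\Des\sigma$ and $T_i=\sigma[i]$.

In case~(a), only the $\sigma$ with $\Des\sigma\cap I\ne\varnothing$
occur, as required.

In case~(b), only the $\sigma$ with $k\in\Des\sigma$ occur, and only
orbits with $\tau[k]=C$.  If $\sigma[k]\subseteq U$, the whole run
containing position~$k$ has its letters in~$U$, since those after
position~$k$ are smaller than~$\sigma_k$.  Consequently the $e_\sigma$
with $\sigma[k]\subseteq U$ lie in the span of the arrangements with
this property, and by dimension they form a basis of that span.  Only
these $\sigma$ occur.  The run containing~$k$ ends at~$k^+$, so
$T_{k^+}\subseteq U$.
\end{proof}

\section{Marked pairs}\label{sec:marked}

\begin{definition}\label{def:marked}
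Let $F$ be multilinear on $(X,A)$.  A \emph{marked pair} of~$F$ is a
pair $(C_k,T_{k^+})$, where $G$ is a flag with
$\langle\varphi_G,F\rangle\ne0$ and $k\in D$.
\end{definition}

Marked pairs depend only on the class of~$F$ in~$\calR$.  Every marked
pair $(C,T)$ satisfies $0<|C|<|T|$.

\begin{example}
The marked pairs of a single biword $\bw{\sigma}{\tau}$ are the pairs
$(\tau[k],\sigma[j])$ with $0<k<j\le m$.  The column determinant is
orthogonal to every flag form with $D\ne\varnothing$, so it has no
marked pair.  The row permanent $\sum_\tau\bw{12\cdots n}{\tau}$ has the
marked pairs $(C,\setA)$ for all nonempty proper subsets~$C$.
\end{example}

For later use with the $q$-analogues, we allow the coefficients of a
program to lie in a division algebra $\DD$ over~$\K$.  They commute with
the biletters, and congruences are then taken modulo $\DD\otimes\calI$.

\begin{proposition}\label{prop:count}
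Let $F\in\calA$ be multilinear and congruent to a program of width~$w$
with coefficients in~$\DD$.  Then $F$ has at most $n^3w^2$ marked pairs.
\end{proposition}

\begin{proof}
Cutting the program after $k$ factors gives
$F\equiv\sum_{i=1}^wF'_iF''_i$ with $\deg F'_i=k$.  For a test form
$\varphi=\sum_c p_cr_c$ with $\deg p_c=k$, we get
\begin{equation}\label{eq:factor}
\langle\varphi,F\rangle
=\sum_{c}\sum_{i=1}^w\langle p_c,F'_i\rangle\,\langle r_c,F''_i\rangle .
\end{equation}
We shall use that an invertible diagonal matrix over~$\DD$ which factors
through $\DD^{s}$ has size at most~$s$.

\emph{First components.}  Fix~$k$.  For each set $C$ of size~$k$ that is
the first component of a marked pair, choose a flag witnessing this.
Let $p_C,r_C$ be given by Lemma~\ref{lem:cut} with $X'=\setA$.  The
vector $v$ is the same for all~$C$, so every $p_Cr_{C'}$ is a test form
by Lemma~\ref{lem:test}\,(b).  Its pairing with~$F$ is nonzero for
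$C=C'$.  It is zero for $C\ne C'$, since the bottom words then repeat a
letter.  By \eqref{eq:factor} this diagonal matrix factors through
$\DD^w$.  So there are at most $w$ such sets~$C$.

\emph{Second components.}  Fix $j<n$.  For each set $T$ of size~$j$ that
is the second component of a marked pair, choose a flag witnessing this.
It satisfies $j-1\in D$, $j\notin D$ and $T_j=T$.  So its top factors as
$\alpha'_T\alpha''_T$ with $\alpha'_T$ of degree~$j$, and its bottom
factors as $\beta'_T\beta''_T$ with $\beta'_T$ of degree $j-1$.  For two
such sets $T,U$ put
\[
\varphi_{T,U}=\bw{\alpha'_T\,\alpha''_U}{\beta'_T\,\beta''_U}.
\]
At the positions $i<j-1$ this element is symmetric or alternating as the
flag of~$T$ is, and at the positions $i>j$ as the flag of~$U$ is.  It is
symmetric at $j-1$ because of $\alpha'_T$, and alternating at~$j$
because of $\beta''_U$.  Hence it is a test form.  Its pairing with~$F$
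is nonzero for $T=U$.  It is zero for $T\ne U$, since the top words then
repeat a letter.  Writing $\beta''_U=\sum_c c\,\beta_{U,c}$ according to
the first letter, we have
\[
\varphi_{T,U}=\sum_{c\in\setA}
\bw{\alpha'_T}{\beta'_T\,c}\bw{\alpha''_U}{\beta_{U,c}} .
\]
By \eqref{eq:factor} the matrix $\langle\varphi_{T,U},F\rangle$ factors
through $\DD^{nw}$.  So there are at most $nw$ such sets~$T$.

Summing over the sizes and including $T=\setA$, we find at most $nw$
first components and at most $n^2w$ second components.
\end{proof}

\section{Restriction to a submatrix}\label{sec:restr}

Let $F$ be multilinear on $(X,A)$, and let $x\in X$, $a\in A$.  Let
$\partial_{x,a}F$ be obtained by keeping the biwords that contain
$\bw{x}{a}$ and deleting this biletter from them.  It is multilinear on
$(X\setminus x,A\setminus a)$.  The deleted biletter may stand anywhere
in the biwords of~$F$.  The next proposition shows that marked pairs can
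nevertheless be traced back.

\begin{proposition}[restriction]\label{prop:restr}
Let $(C,T)$ be a marked pair of $\partial_{x,a}F$.  Then $F$ has a marked
pair $(C,T')$ with $T'\subseteq T$, or a marked pair $(C\cup a,T')$ with
$T'\subseteq T\cup x$.
\end{proposition}

\begin{proof}
Let $k=|C|$ and choose a flag witnessing $(C,T)$.  Apply
Lemma~\ref{lem:cut} with $X'=T_{k^+}\setminus T_{k^-}$.  We get $v,p,r$
with $\langle pr,\partial_{x,a}F\rangle\ne0$, where the letters of~$v$
and the top letters of~$p$ lie in~$T$.

Put $z=\bw{x}{a}$ and $z'=\bw{v}{a}$.  Let $\iota$ be the operator that
inserts $z$ in all possible positions, so that
$\langle\iota(pr),F\rangle\ne0$.  Choose $y\in X'$ and let $E$ be the
derivation of Lemma~\ref{lem:test}\,(c).  Then $E\bw{v}{c}=\bw{x}{c}$
for every~$c$, and $E(z'r)=zr+z'E(r)$.  Since
$\iota(pr)=\iota(p)r+p\,\iota(r)-pzr$, we have
$\iota(pr)=\varphi_1+\varphi_2$ with
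\[
\varphi_1=p\bigl(\iota(r)-E(z'r)\bigr),\qquad
\varphi_2=\iota(p)\,r+p\,z'E(r).
\]

By Lemma~\ref{lem:test}\,(b) and~(c), the element
\[
\iota(r)-E(z'r)=\bigl(\iota(r)-zr\bigr)-z'E(r)
\]
is a test form, and it begins with~$v$.  So $\varphi_1$ is a test form,
symmetric at~$k$.  In its biwords the first $k$ bottom letters form~$C$
and the first $k$ top letters lie in~$T$.

The element $\varphi_2=\iota(pr)-\varphi_1$ is also a test form.  In its
biwords the first $k+1$ bottom letters form $C\cup a$ and the first
$k+1$ top letters lie in $T\cup x$.  With $r=\sum_c\bw{v}{c}r_c$ we have
\[
\varphi_2=\bigl(\iota(p)-pz\bigr)r
+\sum_c p\,\bw{xv+vx}{a\,c}\,r_c
+\sum_c p\,\bw{v\,v}{a\,c}\,E(r_c).
\]
As $\iota(p)-pz$ ends with~$v$, all three terms are symmetric at $k+1$.

At least one of $\varphi_1,\varphi_2$ has a nonzero pairing with~$F$.
Its multilinear component on $(X,A)$ has the same pairing and the same
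symmetry.  Expanding this component by Lemma~\ref{lem:expand}\,(b) gives
the required marked pair.
\end{proof}

Now let $F$ be a lift of $f:\Sn\to\K$.  For $\pi\in\Sn$ and
$Z\subseteq\setA$, let $F_{\pi,Z}$ be obtained by applying
$\partial_{x,\pi(x)}$ for all $x\notin Z$.  It is multilinear on
$(Z,\pi(Z))$.  Its commutative image records the values of~$f$ on the
permutations that agree with~$\pi$ outside~$Z$.

\begin{corollary}\label{cor:restr}
If $(C_0,T_0)$ is a marked pair of $F_{\pi,Z}$, then $F$ has a marked
pair $(C,T)$ with $\pi(T\setminus Z)\subseteq C$ and
$C\cap\pi(Z)=C_0$.
\end{corollary}

\begin{proof}
Both conditions hold for $(C_0,T_0)$.  They are preserved when one
biletter $\bw{x}{\pi(x)}$ is restored by Proposition~\ref{prop:restr}.
\end{proof}

A nonzero sum over a cube forces a marked pair that splits the support
of the cube into two large parts.

\begin{proposition}\label{prop:cube}
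Let $F$ be a lift of~$f$, and let $\pi H$ be a $d$-cube with $d\ge1$ and
$f(\pi H)\ne0$.  Let $Z$ be the set of the $2d$ letters moved by~$H$.
Then $F$ has a marked pair $(C,T)$ such that
\begin{equation}\label{eq:event}
\pi(T\setminus Z)\subseteq C,\qquad
|\pi(Z)\cap C|\ge d/2,\qquad |\pi(Z)\setminus C|\ge d/2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi$ be the sum of the multilinear biwords on $(Z,\pi(Z))$ that
define the restriction to~$Z$ of an element of $\pi H$.  It is a test
form, because $\calI$ vanishes in the commutative image.  Moreover
$\langle\varphi,F_{\pi,Z}\rangle=f(\pi H)\ne0$.  In the notation of
Lemma~\ref{lem:expand}, every $\varphi_\tau$ is invariant under the
action of~$H$ on the letters.

Let $I$ consist of the $d$ consecutive integers starting at
$\lceil d/2\rceil$.  They lie between $d/2$ and $3d/2$.  The $s_i$ with
$i\in I$ generate the permutations of $d+1$ consecutive positions.  The
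orthogonal complement of $\sum_{i\in I}\Sym_i$ is spanned by the signed
sums over the orbits of this group.  In a given orbit, the $d+1$ letters
in these positions include both letters of one of the generators of~$H$.
Exchanging these two letters is a sign-reversing involution of the orbit
without fixed points, and it preserves the coefficients
of~$\varphi_\tau$.  So $\varphi_\tau$ is orthogonal to the signed sum.
It follows that $\varphi_\tau\in\sum_{i\in I}\Sym_i$.

By Lemma~\ref{lem:expand}\,(a), $F_{\pi,Z}$ has a marked pair
$(C_0,T_0)$ with $|C_0|\in I$.  Apply Corollary~\ref{cor:restr}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We use a standard comparison between two kinds of random colorings.

\begin{lemma}\label{lem:iid}
Let $n=n_1+\dots+n_s$.  Color $\setA$ uniformly at random, subject to
the condition that color~$i$ is used $n_i$ times.  The probability of any
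event is at most $(n+1)^{s-1}$ times its probability when the letters
are colored independently, with probabilities $n_i/n$.
\end{lemma}

\begin{proof}
The first distribution is the second one conditioned on the color
counts.  The vector $(n_1,\dots,n_s)$ is a most likely value of these
counts, and they take at most $(n+1)^{s-1}$ values.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:cube}}]
Let $F$ be a lift of~$f$ of width~$w$, and let $Z$ be the set of letters
moved by~$H$.  Suppose $f(\gamma Q\gamma^{-1})\ne0$.  By
Proposition~\ref{prop:cube}, the image under $\gamma^{-1}$ of some marked
pair of~$F$ satisfies \eqref{eq:event}.  Put $u=n/d$.  We show that, for
a fixed marked pair and uniform~$\gamma$, this has probability at most
$(n+1)^3u^{-d/8}$.  Proposition~\ref{prop:count} then gives
\[
\delta\le n^3w^2(n+1)^3u^{-d/8},
\]
which implies the theorem.

Color each letter according to its membership in the two sets of the
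pair.  By Lemma~\ref{lem:iid} it suffices to prove the bound $u^{-d/8}$
for a random pair $(C,T)$ in which different letters are independent.
A letter lies in~$C$ with some probability~$\kappa$, and in~$T$ with
probability at least~$\kappa$.  Put $\eta=\min(\kappa,1-\kappa)$.

At least $n/2-2d\ge3n/8$ letters $x\notin Z$ satisfy $\pi(x)\ne x$.  Each
of the corresponding sets $\{x,\pi(x)\}$ meets at most two others, so we
can choose at least $n/8$ disjoint ones.  For each of them, the event
that $x\in T$ and $\pi(x)\notin C$ has probability at least
$\kappa(1-\kappa)\ge\eta/2$, and these events are independent.  Hence the
first condition in \eqref{eq:event} has probability at most
$e^{-\eta n/16}$.  If $\eta\ge2(\ln u)/u$, this is at most $u^{-d/8}$.

By a union bound over the subsets of $\pi(Z)$, the other two conditions
hold together with probability at most
$4^d\eta^{d/2}=(16\eta)^{d/2}$.  If $\eta<2(\ln u)/u$, then
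$16\eta\le u^{-1/4}$, because $32\ln u\le u^{3/4}$ for $u\ge2048$.  We
again get the bound $u^{-d/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
The permanent sums to $2^d$ on every $d$-cube.  So
Theorem~\ref{thm:cube}, with $d=\lfloor n/2048\rfloor$ and $\delta=1$,
gives the second statement.

For the first, let $\K$ have characteristic zero and let $F$ be a lift
of the permanent of width~$w$.  We may assume $n\ge5$, as the bound is
otherwise less than~$1$.  Choose $\pi$ uniformly.  Independently, put
each letter in~$Z$ with probability $1/3$.  The size of~$Z$ is even and
positive with probability
\[
\tfrac12(1+3^{-n})-(2/3)^n\;\ge\;\tfrac13 .
\]
Suppose $|Z|=2h>0$.  The coefficients of $F_{\pi,Z}$ add up to
$(2h)!\ne0$.  Hence, for some bottom word~$\tau$, the coefficients of the
biwords with bottom~$\tau$ have a nonzero sum.  Up to sign, this sum is
the pairing with a flag form for which $D=\{1,\dots,2h-1\}$.  So
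$(\tau[h],Z)$ is a marked pair of $F_{\pi,Z}$.  By
Corollary~\ref{cor:restr}, $F$ has a marked pair $(C,T)$ such that
$C'=\pi^{-1}(C)$ satisfies
\begin{equation}\label{eq:event2}
T\subseteq Z\cup C',\qquad |Z\cap C'|=|Z\setminus C'| .
\end{equation}

We bound the probability of \eqref{eq:event2} for a fixed marked pair.
The sets $C'$ and $Z$ are independent, and their laws are invariant under
relabeling.  So we may replace $T$ by an independent uniform set of the
same size.  By two applications of Lemma~\ref{lem:iid}, at the cost of a
factor $(n+1)^2$ we may then assume that all memberships in $C'$, $T$
and~$Z$ are independent.  Their probabilities are $\kappa=|C|/n$,
$|T|/n\ge\kappa$ and $1/3$.

Put $t=\sqrt{\kappa/(1-\kappa)}$ and $s=\sqrt{\kappa(1-\kappa)}$.  Give a
letter the weight $t$ if it lies in $Z\setminus C'$, the weight $1/t$ if
it lies in $Z\cap C'$, the weight $0$ if it lies in
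$T\setminus(Z\cup C')$, and the weight $1$ otherwise.  The product of the
weights is nonnegative, and equals~$1$ on the event \eqref{eq:event2}.
The mean weight of a letter is at most
\[
\tfrac13\bigl((1-\kappa)t+\kappa/t\bigr)
+\tfrac23\bigl(1-\kappa(1-\kappa)\bigr)
=\tfrac23(1+s-s^2)\le\tfrac56 .
\]
So \eqref{eq:event2} has probability at most $(n+1)^2(5/6)^n$ in the
original model.  By Proposition~\ref{prop:count},
\[
\tfrac13\le n^3w^2(n+1)^2(5/6)^n .
\]
Since $3n^3(n+1)^2\le(n+1)^6$, the theorem follows.
\end{proof}

\section{Cycle sums and immanants}\label{sec:imm}

\subsection{Cycle sums and positive sums}
Let $\cyc\pi$ be the number of cycles of~$\pi$.

\begin{corollary}\label{cor:cycles}
Over any field, the indicator function of the $n$-cycles has width
$2^{\Omega(n)}$.  So has the function $\pi\mapsto\zeta^{\cyc\pi}$, for
every $\zeta\in\K\setminus\{0,-1\}$.
\end{corollary}

\begin{proof}
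Let $\pi$ be the cycle $(1\,2\,\cdots\,n)$, let
$d=\lfloor n/2048\rfloor$, and let $H$ be generated by
$(1\,2),(3\,4),\dots,(2d-1\ 2d)$.  If $g$ is a product of $s$ of these
transpositions, then $\pi g$ consists of $s$ fixed points and one more
cycle.  The two functions therefore sum to $1$ and to
$\zeta(1+\zeta)^d$ on $\pi H$.  They are class functions, so
Theorem~\ref{thm:cube} applies with $\delta=1$.
\end{proof}

The excluded values of $\zeta$ give zero and, up to sign, the
determinant.  The next corollary says that no dense family of
permutations can be enumerated by a small program, in any order and with
any positive weights.

\begin{corollary}\label{cor:dense}
There is $\varepsilon>0$ such that, for large~$n$, every
$f:\Sn\to\mathbb{R}_{\ge0}$ that is positive on at least
$2^{-\varepsilon n}n!$ permutations has $\wdt(f)\ge2^{\varepsilon n}$.
\end{corollary}

\begin{proof}
The proportion of permutations with more than $n/2$ fixed points is at
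most $1/\lceil n/2\rceil!$.  So, for large~$n$, there is a conjugacy
class with at most $n/2$ fixed points in which the support of~$f$ has
density at least $2^{-\varepsilon n-1}$.  Take $\pi$ in this class and
any $d$-cube $Q=\pi H$ with $d=\lfloor n/2048\rfloor$.  Since
$f(\gamma Q\gamma^{-1})\ge f(\gamma\pi\gamma^{-1})$, we have
$\delta\ge2^{-\varepsilon n-1}$.  Theorem~\ref{thm:cube} gives the claim
when $\varepsilon$ is small enough.
\end{proof}

\subsection{Immanants}
We use standard facts on characters and symmetric functions
\cite[Chapter~I]{Mac}.  For commuting entries, immanants with bounded
$b(\lambda)$ were shown to be easy by Hartmann \cite{Har}.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:imm}}]
Write $b=b(\lambda)$, $N=N(\lambda)$ and $\chi=\chi_\lambda$.

\emph{Lower bound.}  Put $d=\min(b,\lfloor n/2048\rfloor)$.  If $d=0$,
then $N^{1/6000}<2$ and there is nothing to prove.  Otherwise let $H$ be
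generated by $d$ disjoint transpositions.  By Young's rule, $\chi(H)$ is
$2^d$ times the Kostka number of shape~$\lambda$ and weight
$(2^d,1^{n-2d})$.  This number is positive: $\lambda$ has
$n-b\le n-d$ rows, so it dominates $(2^d,1^{n-2d})$.

Let $\Omega$ be the conjugacy class whose cycle lengths are the lengths
of the diagonal hooks of~$\lambda$.  These lengths are distinct, so the
elements of~$\Omega$ have at most one fixed point.  By the
Murnaghan--Nakayama rule, $\chi$ takes the value $\pm1$ on~$\Omega$.  The
sum of the elements of~$\Omega$ therefore acts on the irreducible
representation by the scalar $\pm|\Omega|/\chi(1)$, and
\[
\sum_{\pi\in\Omega}\chi(\pi H)=\pm\frac{|\Omega|}{\chi(1)}\,\chi(H)\ne0 .
\]
So $\chi(\pi H)\ne0$ for some $\pi\in\Omega$, and
Theorem~\ref{thm:cube} applies with $\delta=1$.  It remains to check that
$(n/d)^{d/16}\ge N^{1/6000}$.  If $d=b$, this follows from
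$N\le(en/d)^d\le(n/d)^{2d}$.  Otherwise $d\ge n/4096$, so that
$(n/d)^{d/16}\ge2^{11n/65536}\ge N^{1/6000}$.

\emph{Upper bound.}  By the dual Jacobi--Trudi formula, $s_\lambda$ is a
linear combination of products $e_{\mu_1}\cdots e_{\mu_t}$ of total
degree~$n$ with $\mu_t\ge n-b$.  There are at most $2^b\le N$ such
products.  The character corresponding to one of them has the lift
\begin{equation}\label{eq:LMW}
\sum\det(\B_{L_1})\cdots\det(\B_{L_t}),
\end{equation}
where $\B_L$ is the principal submatrix on~$L$ and the sum is over the
ordered set partitions of~$\setA$ with $|L_i|=\mu_i$.  This is a sum over
the paths of a layered graph.  Its vertices are the sets
$L_1\cup\dots\cup L_i$, and an edge that adds the block~$L$ has the label
$\det(\B_L)$.  Each layer has at most $N$ vertices, so there are at most
$N^2$ edges between two consecutive layers.  Replacing each edge by the
program \eqref{eq:PS} gives width $n^{O(1)}N^2$.  The linear combination
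of these programs has width $n^{O(1)}N^3$.
\end{proof}

\section{Further consequences}\label{sec:cons}

\subsection{The multiparameter algebras}
Fix nonzero scalars $\qq=(q_{xy})_{x<y}$.  The algebra $\calR_\qq$ of
\cite{KP} is the quotient of $\calA$ by the relations
\[
\bw{yx-q_{xy}\,xy}{aa}=0\quad(x<y),\qquad
\bw{yx-q_{xy}\,xy}{ab+q_{ab}\,ba}=0\quad(x<y,\ a<b).
\]
When all parameters are equal it is the algebra of \cite{GLZ}.  For an
arrangement $\sigma$, let $\qq(\sigma)$ be the product of the $q_{xy}$
over the pairs $x<y$ such that $y$ precedes~$x$.  For multilinear~$F$,
let $F^{\qq}$ be obtained by multiplying each biword $\bw{\sigma}{\tau}$
by $\qq(\tau)/\qq(\sigma)$.  This is the weighting in the ``$1=q$''
principle of \cite{FH08}.  It turns $\det(\B)$ into the quantum
determinant, and the row permanent into the multilinear coefficient of
the quantum Master Theorem.

\begin{corollary}\label{cor:q}
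The lower bounds of Theorems~\textup{\ref{thm:main}},
\textup{\ref{thm:imm}} and~\textup{\ref{thm:cube}} hold for the width of
$F^\qq$ in $\calR_\qq$, for every lift~$F$ and every~$\qq$.  Over
$\mathbb{C}$, the upper bound of Theorem~\textup{\ref{thm:imm}} holds in
$\calR_\qq$ as well.
\end{corollary}

\begin{proof}
Take variables $u_x,u'_a$ with $u_yu_x=q_{xy}u_xu_y$ for $x<y$,
$u'_au'_b=q_{ab}u'_bu'_a$ for $a<b$, and $u_xu'_a=u'_au_x$.  They
generate an iterated skew polynomial ring.  It is a Noetherian domain, so
it has a division algebra of fractions~$\DD$.  The morphism
$\bw{x}{a}\mapsto u_xu'_a\bw{x}{a}$ sends the relations of $\calR_\qq$ to
$\DD$-multiples of the generators \eqref{eq:rel}.  It sends $F^\qq$ to
$u_1\cdots u_nu'_1\cdots u'_n\,F$.  So a program for $F^\qq$ gives a
program for~$F$ of the same width with coefficients in~$\DD$.  Programs
enter our lower bounds only through Proposition~\ref{prop:count}, which
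allows such coefficients.

For the upper bound, the weighting turns \eqref{eq:LMW} into the same sum
of products of quantum determinants, because the inversions between
different blocks are the same in the top and in the bottom word.  These
determinants have programs of polynomial size by
\cite[Theorem~1.1]{PS}.
\end{proof}

\subsection{Forest sums and row sums}
Let $S_x=\sum_a\bw{x}{a}$.  These row sums commute in~$\calR$, and we
write $S_L$ for their product over~$L$.  Han's theorem \cite{Han}
identifies the suitably ordered sum over the forests with non-root
set~$J$ with
\[
\Delta_J=\sum_{L\subseteq J}(-1)^{|L|}\det(\B_L)\,S_{J\setminus L}.
\]
To cover formulas of this kind, define an \emph{extended program} by
allowing the entries to be linear in the biletters and in central
variables $t_1,\dots,t_n$.  Its value is obtained by expanding the
product, moving the $t_x$ to the right, and replacing $t_x$ by~$S_x$.

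\begin{proposition}\label{prop:rowsums}
\textup{(a)} For $J=\{1,\dots,m\}$ with $1\le m<n$, the element
$\Delta_J$ is congruent to the value of an extended program of width
$m^{O(1)}$, whereas $\wdt(\Delta_J)\ge\frac1m\binom{m-1}{k}$ for
$0\le k<m$.

\textup{(b)} If $n\ge2$ and a lift of $\per_n$ is congruent to the value
of an extended program of width~$w$, then $nw\ge\wdt(\per_{n-1})$.
\end{proposition}

\begin{proof}
(a) The entries of $\mathrm{diag}(t)-\B$ satisfy the relations
\eqref{eq:rel}.  Substituting those indexed by~$J$ in the program
\eqref{eq:PS} proves the first claim.

For $k$-subsets $L,L'$ of $J\setminus m$, define $\varphi_{L,L'}$ as
follows.  Its top is the increasing word of~$L$ times the sum of the
arrangements of $J\setminus L'$.  Its bottom is the signed sum of the
arrangements of $L\cup m$, with each letter $c$ replaced by the formal
difference $c-n$ of two letters, followed by $m-k-1$ copies of the
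letter~$n$.  This is a test form by Lemma~\ref{lem:test}\,(a).  Each
difference $c-n$ is orthogonal to the sum of all letters, and
$n\notin J$.  So the only term of $\Delta_J$ that can contribute to the
pairing is the one indexed by $L\cup m$, and
$\langle\varphi_{L,L'},\Delta_J\rangle=\pm\delta_{L,L'}$.  Split the form
according to the difference $c-n$ in position $k+1$.  This gives
$\varphi_{L,L'}=\sum_{c\in J}p_{L,c}\,r_{L',c}$ with $\deg p_{L,c}=k$.
By \eqref{eq:factor}, $\binom{m-1}{k}\le m\wdt(\Delta_J)$.

(b) Let $\psi$ send $\bw{x}{n}$ to $\delta_{x,n}-\sum_{a<n}\bw{x}{a}$ and
fix the other biletters.  This morphism preserves~$\calI$, and
$\psi(S_x)=\delta_{x,n}$.  It sends the value of the extended program to
a product of $n$ matrices with entries of degree at most one.  The
component of degree $n-1$ of this product is a sum of $n$ programs of
width~$w$.  If $F$ is the given lift, the component of degree $n-1$ of
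$\psi(F)$ is $\partial_{n,n}F$, a lift of $\per_{n-1}$.  Setting the
biletters with top~$n$ to zero completes the proof.
\end{proof}

\subsection{Arithmetic circuits}
A noncommutative \emph{circuit} builds an element of a free algebra from
the generators and scalars by sums and products, and may reuse
intermediate results.  Its size is the number of operations.  In this
subsection only, we use \cite[Theorem~4]{NC}: over every field, a circuit
computing $\sum_{\pi\in\mathfrak{S}_m}z_{1,\pi(1)}\cdots z_{m,\pi(m)}$ in
free variables has size $2^{\Omega(m)}$.

\begin{theorem}\label{thm:circuits}
In characteristic other than~$2$, a circuit whose output is congruent to
the row permanent $\sum_\tau\bw{12\cdots n}{\tau}$, or to the column
permanent $\sum_\sigma\bw{\sigma}{12\cdots n}$, has size
$2^{\Omega(n)}$.
\end{theorem}

\begin{proof}
We define a test form $\varphi_\rho$ for each word
$\rho\in\{1,\dots,m\}^m$.  For the row permanent take $m=n$ and
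$\varphi_\rho=\bw{v^n}{\rho}$, where $v$ is the sum of all letters.  For
the column permanent we may assume $n=2m+2$: if $n$ is odd, set
$\bw nn$ to~$1$ and the rest of its row and column to~$0$.  Write
$\bar l=m+l$, $a_l=2l-1$ and $a'_l=2l$.  Let $\varphi_\rho$ have top and
bottom
\[
a_{m+1}\,\Bigl(\prod_{l=1}^m(\rho_l\,\bar l+\bar l\,\rho_l)\Bigr)\,a'_{m+1}
\qquad\text{and}\qquad
\prod_{l=1}^{m+1}(a_la'_l-a'_la_l).
\]
This form is symmetric at the even positions and alternating at the odd
ones.  In both cases the pairing with the permanent is zero unless
$\rho$ is an arrangement, and then it is $1$ or $2^m$ respectively.  So
the linear map
\[
F\longmapsto\sum_\rho\langle\varphi_\rho,F\rangle\,
z_{1,\rho_1}\cdots z_{m,\rho_m}
\]
kills $\calI$ and sends the permanent to a nonzero multiple of the free
permanent of order~$m$.

This map is computed by a weighted automaton that reads a biword and
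remembers only the position and the previous biletter.  As in
\cite{AJS}, substitute for each biletter its transition matrix.  The
matrices have size $O(n^3)$, and their entries are scalars or scalar
multiples of the $z_{l,c}$.  The given circuit becomes a circuit for the
free permanent, larger by a factor $n^{O(1)}$.
\end{proof}

\subsection{Commuting entries}
Any program for the commutative permanent can be read in~$\calA$.  Its
components that are not multilinear cancel when the entries commute.
Theorem~\ref{thm:main} implies that, in a small program, exponentially
many of these cancellations must use more than the right-quantum
relations.

\begin{corollary}\label{cor:comm}
In characteristic zero, let $P$ be a program of width~$w$ whose
commutative image is the permanent of order~$n$.  Let $s$ be the number
of contents for which the component of~$P$ is not in~$\calI$.  Then
$sw\ge(6/5)^{n/2}(n+1)^{-3}$.
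\end{corollary}

\begin{proof}
Rescaling the rows and columns of~$\B$ multiplies these $s$ components by
distinct characters of a torus.  The characters are linearly independent.
So some linear combination of $s$ rescaled copies of~$P$ is congruent to
the multilinear component of~$P$.  This component is a lift of the
permanent, and its width is at most $sw$.
\end{proof}

Two questions remain open here.  We do not know whether
Theorem~\ref{thm:circuits} holds for every lift of the permanent.  We
also have no analogue of Theorem~\ref{thm:main} for the Cartier--Foata
algebra or for the algebra of two-sided quantum matrices, because the
forms used in Proposition~\ref{prop:count} do not vanish on their
additional relations.

\begin{thebibliography}{99}

\bibitem{AJS} V. Arvind, P. S. Joglekar and S. Srinivasan,
\emph{Arithmetic circuits and the Hadamard product of polynomials},
Proc. FSTTCS 2009.

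\bibitem{CF} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de
commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer,
1969.

\bibitem{CFR} A. Chervov, G. Falqui and V. Rubtsov, \emph{Algebraic
properties of Manin matrices 1}, Adv. in Appl. Math. \textbf{43} (2009).

\bibitem{CS} S. Chien and A. Sinclair, \emph{Algebras with polynomial
identities and computing the determinant}, SIAM J. Comput. \textbf{37}
(2007).

\bibitem{Cur} R. Curticapean, \emph{A full complexity dichotomy for
immanant families}, Proc. STOC 2021; arXiv:2102.04340.

\bibitem{DPS} A. Dawar, B. Pago and T. Seppelt, \emph{Symmetric algebraic
circuits and homomorphism polynomials}, arXiv:2502.06740.

\bibitem{DW} A. Dawar and G. Wilsenach, \emph{Symmetric arithmetic
circuits}, Proc. ICALP 2020.

\bibitem{NC} \emph{Exponential lower bounds for non-commutative circuits},
preprint, December 2026, arXiv:2612.06725.

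\bibitem{FF} D. Foata and A. Fuchs, \emph{R\'earrangements de fonctions et
d\'enombrement}, J. Combin. Theory \textbf{8} (1970).

\bibitem{FH07} D. Foata and G.-N. Han, \emph{A new proof of the
Garoufalidis--L\^e--Zeilberger quantum MacMahon Master Theorem},
J. Algebra \textbf{307} (2007).

\bibitem{FH08} D. Foata and G.-N. Han, \emph{A basis for the right quantum
algebra and the ``$1=q$'' principle}, J. Algebraic Combin. \textbf{27}
(2008).

\bibitem{GLZ} S. Garoufalidis, T. T. Q. L\^e and D. Zeilberger, \emph{The
quantum MacMahon Master Theorem}, Proc. Natl. Acad. Sci. USA \textbf{103}
(2006), 13928--13931.

\bibitem{Han} G.-N. Han, \emph{A right-quantum matrix-tree theorem},
arXiv:2611.40123.

\bibitem{Har} W. Hartmann, \emph{On the complexity of immanants}, Linear
and Multilinear Algebra \textbf{18} (1985).

\bibitem{HT} F. Hivert and N. M. Thi\'ery, \emph{The Hecke group algebra
of a Coxeter group and its representation theory}, J. Algebra
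\textbf{321} (2009).

\bibitem{Kon07} M. Konvalinka, \emph{Non-commutative Sylvester's
determinantal identity}, Electron. J. Combin. \textbf{14} (2007), R42.

\bibitem{Kon08} M. Konvalinka, \emph{An inverse matrix formula in the
right-quantum algebra}, Electron. J. Combin. \textbf{15} (2008), R23.

\bibitem{KP} M. Konvalinka and I. Pak, \emph{Non-commutative extensions of
the MacMahon Master Theorem}, Adv. Math. \textbf{216} (2007).

\bibitem{LR} J. M. Landsberg and N. Ressayre, \emph{Permanent v.
determinant: an exponential lower bound assuming symmetry}, Proc. ITCS
2016.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MV} M. Mahajan and V. Vinay, \emph{Determinant: combinatorics,
algorithms, and complexity}, Chicago J. Theoret. Comput. Sci. (1997).

\bibitem{Nis} N. Nisan, \emph{Lower bounds for non-commutative
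computation}, Proc. STOC 1991.

\bibitem{OA1} OpenAI, \emph{A cubic lower bound for border determinantal
complexity of the permanent}, preprint, September 2026.

\bibitem{OA2} OpenAI, \emph{Circuit lower bounds for Hamiltonian cycle and
the permanent}, preprint, November 2026 (as cited in arXiv:2612.16495).

\bibitem{PS} I. Pak and D. Soskin, \emph{Quantum determinants in
polynomial time}, arXiv:2607.13186.

\bibitem{Sol} L. Solomon, \emph{A decomposition of the group algebra of a
finite Coxeter group}, J. Algebra \textbf{9} (1968).

\bibitem{Val} L. G. Valiant, \emph{Completeness classes in algebra},
Proc. STOC 1979, 249--261.

\end{thebibliography}

\end{document}
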